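# Condensate density and effective potential of interacting bosons: solution of an untruncated renormalization group flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the condensate density $\rho^0(T)$ and the effective potential of three-dimensional interacting bosons from a functional renormalization group (FRG) flow, without expanding the potential in powers of the density. We first show that the standard flow equation for the potential has negative diffusion and is ill-posed. We then construct a parabolic flow in the local potential approximation and prove that it has a unique global solution at every $T>0$. Its condensate density is non-increasing in $T$ and vanishes continuously at $T_c$, with $\beta\ge1/4$ and $\delta=5$. For every $T<T_c$ the potential is flat below $\rho^0$ and rises as $8\pi^2(\rho-\rho^0)^3/(3m^3T^2)$ above it, whatever the interaction strength. We also obtain the infrared asymptotics of all many-body couplings.

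## I. INTRODUCTION

In a Bose condensate the gapless phase fluctuations act back on the amplitude of the order parameter. In three dimensions they make the longitudinal susceptibility diverge and the anomalous self-energy vanish [1]. The FRG [2] resums these effects and gives the condensate density as the minimum of a flowing effective potential $U_\Lambda(\rho)$.

Floerchinger and Wetterich [3] and Eichler, Hasselmann and Kopietz [4] calculated $\rho^0(T)$ with a quadratic potential. Reference [4] extracted $\beta\approx0.32$. It also found that the cubic and quartic couplings become large at $T=0$, questioned polynomial truncations, and left the solution of the full partial differential equation as an open problem. Andersen and Strickland [5] had integrated a sharp-cutoff equation numerically, obtaining a complex potential below $T_c$.

For the classical $O(N)$ model, the ordered phase is understood through the large-$N$ solution, truncated flows and numerical work [6–8]. Peláez and Wschebor [8] point out how difficult it is to prove at finite $N$ that the flow avoids the pole of the propagator. Recently Poeplau, Dash and Rischke [9] found negative diffusion in the flow of the quark-diquark model and removed it with an added fourth-order term. They expected the same problem for Bose-Einstein condensation and left other remedies open.

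In Sec. II A we derive exact criteria for negative diffusion in the equation of Refs. [3,4] and prove that its initial value problem is ill-posed. In Secs. II B–D we replace it by a parabolic flow, Eq. (9), construct the global solution, and determine the properties of $\rho^0(T)$. In Sec. III we prove that for every $T<T_c$ this flow gives

$$
U_{\Lambda=0}(\rho^0+\Delta)-U_{\Lambda=0}(\rho^0)=\frac{64\pi^2}{3T^2}\,\Delta^3+O(\Delta^4|\ln\Delta|),\qquad \Delta\to0^+, \tag{1}
$$

in units $\hbar=k_B=2m=1$. For every $k\ge2$, the $k$th derivative of the potential at its flowing minimum obeys

$$
U^{(k)}_\Lambda=\Big(\frac{3\pi^2}{T}\Big)^{k-1}\Lambda^{3-k}\,\big[c_k+O(\Lambda^{1/2})\big],\qquad \Lambda\to0. \tag{2}
$$

All $c_k$ follow from one elementary function; the first four are $c_2=c_3=1$, $c_4=3/5$ and $c_5=-3/7$. A cubic law is expected from spin-wave theory [1,10]. To our knowledge neither formula has been proved for an untruncated flow with finitely many components.

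Our results concern the flow equation, not the microscopic gas, for which condensation at low temperature has only recently been proved [11]. We remove the polynomial truncation and the need for numerical extrapolation. We do not improve the best numerical value $\beta\approx0.3486$ [12].

## II. FRG FLOW OF THE UNTRUNCATED POTENTIAL

### A. Negative diffusion for momentum regulators

We consider bosons with contact repulsion $u_0>0$ and momentum cutoff $\Lambda_0$. The initial potential is

$$
U_{\Lambda_0}(\rho)=-\mu\rho+\tfrac12u_0\rho^2,\qquad \rho=|\phi|^2 . \tag{3}
$$

Primes on functions of $\rho$ denote $\rho$-derivatives, and we write $w=U'$, $u=U''$. With the Litim regulator [13], the flow equation of Refs. [3,4] is

$$
\partial_\Lambda U=C_\Lambda I(a,b),\qquad I=T\sum_\omega\frac{(a+b)/2+V\omega^2}{(a+V\omega^2)(b+V\omega^2)+Y^2\omega^2}. \tag{4}
$$

Here $a=\Lambda^2/Z+w$ and $b=a+2\rho u$ are the transverse and longitudinal energies, and $C_\Lambda>0$. (The term $\Lambda^2/Z$ is missing from the formula printed in Ref. [4].) The running couplings start from $Z=Y=1$, $V=0$. Differentiating with respect to $\rho$ gives

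$$
\partial_\Lambda w=C_\Lambda\big[2\rho I_b\,w''+(I_a+3I_b)w'\big], \tag{5}
$$

where subscripts denote partial derivatives. The flow runs towards smaller $\Lambda$, so the diffusion is negative where $I_b>0$. We evaluate this condition in the two cases studied in Ref. [4].

For $V=0$, $Y=1$ and $E=\sqrt{ab}$, the sum is $I=(a+b)\coth(E/2T)/(4E)$. Therefore

$$
I_b>0\iff\frac{b-a}{b+a}>\frac{E/T}{\sinh(E/T)} . \tag{6}
$$

At $T=0$ and $V\ge0$, put $S=\sqrt a+\sqrt b$. Up to a field-independent constant at $V=0$, the frequency integral is $I=S^2/(4E\sqrt{Y^2+VS^2})$. Therefore

$$
I_b>0\iff Y^2(\sqrt b-\sqrt a)>VS^2\sqrt a . \tag{7}
$$

For the potential (3), $b/a\to3$ as $\rho\to\infty$. The initial diffusion is thus negative at all large $\rho$ for every $T$, and at all $\rho>0$ for $T=0$. The latter statement holds for any frequency-independent regulator with $\partial_\Lambda R_\Lambda\ge0$, since $I$ is then averaged over momenta with a positive weight. Physically, removing the regulator squeezes the amplitude quadrature and so reduces its variance.

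Now suppose that $I_b>0$ at a point $(\rho_*,\Lambda_0)$ with $\rho_*>0$. Let $w$ be a solution for $\Lambda\le\Lambda_0$ near this point, $C^2$ in $\rho$ and $C^1$ in $\Lambda$, with $C_\Lambda,Z,Y,V$ Lipschitz in $\Lambda$. Read in the direction of increasing $\Lambda$, Eq. (5) is uniformly parabolic there, with Hölder coefficients, and $\Lambda_0$ is its final time. Interior Schauder estimates hold up to the final time [14]. Iterating them shows that $w(\cdot,\Lambda_0)$ is infinitely differentiable near $\rho_*$.

Consequently, *if $\epsilon(\rho-\rho_*)_+^k$ is added to Eq. (3), with any $\epsilon\ne0$ and any integer $k\ge4$, then Eq. (4) has no classical solution on any interval of $\Lambda$.* Polynomial truncations cannot detect this ill-posedness.

### B. A parabolic flow equation

From now on we use the local potential approximation, $Z=Y=1$, $V=0$, in three dimensions. Let $s=\Lambda^2$, $t=s_0-s$ and $a=s+w$. The number of modes per volume with $q^2<s$ is $n(s)=s^{3/2}/6\pi^2$. The free energy of one mode is

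$$
f(a,b)=T\ln\Big[2\sinh\frac{\sqrt{ab}}{2T}\Big]=\frac T2\ln\frac{ab}{T^2}+f^{\rm dyn},\qquad f^{\rm dyn}=T\sum_{j\ge1}\ln\Big[1+\frac{ab}{(2\pi jT)^2}\Big]. \tag{8}
$$

A sharp cutoff [5,15] gives positive diffusion, but the longitudinal mode then enters through $\ln b$. In Sec. III we shall need it to enter through $1/b$. We therefore combine the two cutoffs.

Choose $0<s_2<s_1<s_0$ and a continuous function $\ell(s)$ that equals $n(s)$ on $[0,s_2]$, is smooth and non-increasing on $[s_2,s_0]$, and vanishes on $[s_1,s_0]$. We freeze all modes with $q^2<s$, except the zero-frequency modes with $n(q^2)<\ell(s)$, which receive the Litim regulator $s-q^2$.

At fixed $U$, the regulated one-loop potential is $\int_s^{s_0}n_sf\,ds+\frac T2\ell\ln(ab/T^2)$. The flow is its derivative with respect to the explicit $t$-dependence, namely $U_t=F+\ell_sf^{\rm dyn}$ with $F$ defined below. We drop the second term and study

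$$
U_t=F(a,b,s)=g(s)f(a,b)-\lambda(s)\Big(\frac1a+\frac1b\Big),\qquad g=n_s-\ell_s,\quad\lambda=\frac{T\ell}2 . \tag{9}
$$

Dropping $\ell_sf^{\rm dyn}$ is the usual dimensional reduction, applied only for $q^2<s_1$. At fixed $U$ with $a>0$, its integral is at most $\int\ell\,(a+b)\,ds/24T$ in modulus. This is of order $s_1^{5/2}(a+b)/T$, and $s_1$ may be chosen as small as we like. Everything below holds for every choice of $\ell$.

The symmetric frequency sum in Eq. (8) corresponds to Weyl ordering, so $\mu$ in Eq. (3) now includes the ordering shift $u_0n(s_0)$. We assume $0<\mu<s_0$.

For $s>s_2$ we have $g\ge n_s>0$. For $s<s_2$ we have $g=0$ and $\lambda=\kappa s^{3/2}$, with $\kappa=T/12\pi^2$. Equation (9) is then the classical $O(2)$ flow with the Litim regulator. Throughout, $g\le C\sqrt s$ and $\lambda\le\kappa s^{3/2}$.

The function $f$ is an increasing concave function of the concave function $\sqrt{ab}$, so $F$ is concave in $(a,b)$. For $b\ge a>0$, the series (8) and $1/x\le\coth x\le1+1/x$ give

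$$
F_a,F_b>0,\quad F_{ab},F_{aaa}\ge0,\quad|F_{aa}|\le\frac{2F_a}a,\quad|F_{bb}|\le\frac{2F_b}b,\quad bF_b\le aF_a, \tag{10}
$$

$$
\frac{Tg}{2a}+\frac\lambda{a^2}\le F_a\le\frac g4\sqrt{\frac ba}+\frac{Tg}{2a}+\frac\lambda{a^2}. \tag{11}
$$

Moreover $F_a$ and $F_b$ increase with $T$, while $F_a/T$ and $F_b/T$ do not. With $z=b'=3u+2\rho u'$, differentiation of Eq. (9) gives

$$
w_t=F_au+F_bz, \tag{12}
$$

$$
u_t=2\rho F_bu''+(F_a+5F_b)u'+F_{aa}u^2+2F_{ab}uz+F_{bb}z^2 . \tag{13}
$$

### C. Global solution

We now prove the following statement. *For all $T>0$, $u_0>0$ and $0<\mu<s_0$, Eqs. (3) and (9) have a solution for $0<s\le s_0$, smooth apart from a jump of $U_t$ at $s_2$. It is unique among solutions with $c(1+\rho)\le a\le b\le C(1+\rho)$ on compact $s$-intervals. It satisfies*

$$
z\ge0,\qquad w_t\ge0,\qquad\frac1{u_0}\le\frac1u\le\frac1{u_0}+\frac K{\sqrt s}\Big(1+\frac{s^2}{a^2}\Big), \tag{14}
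$$

*where $K$ depends only on $s_0$, $\ell$ and an upper bound for $T$.*

Besides the maximum principle, we use three standard facts about uniformly parabolic quasilinear equations with smooth bounded coefficients [14]. They are locally solvable in $C^{2+\alpha}$. A solution with bounded gradient has a Hölder gradient in the interior. Schauder estimates then control all higher derivatives.

**Local solution.** For $s<s_2$ we temporarily replace $g=0$ by $g=\eta\sqrt s$, with $0<\eta\le1$. Regard $w$ as a radial function of $\mathbf x\in\mathbb R^4$, with $\rho=|\mathbf x|^2$, so that $b=a+\mathbf x\cdot\nabla w$. Equation (12) becomes

$$
w_t=\frac{F_b}2\nabla^2w+\frac{F_a-F_b}{2(b-a)}|\nabla w|^2 . \tag{15}
$$

The quotient is smooth because $F$ is symmetric in $a$ and $b$. Put $v=w-u_0\rho+\mu$. As long as $a$ and $b$ are comparable to $1+\rho$, the equation for $v$ is uniformly parabolic with bounded smooth coefficients. It therefore has a local solution with all derivatives bounded.

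Any limit of translates of $v$ to spatial infinity solves a heat equation whose initial value and source are independent of $\mathbf x$. Such a limit is itself independent of $\mathbf x$. Hence $u\to u_0$ and $z\to3u_0$ as $\rho\to\infty$, and the extrema considered below are attained at finite $\rho$.

**Positivity of $z$.** This is an analogue of the Griffiths-Hurst-Sherman inequality [16]. From $b_t=-1+F'+2\rho F''$ we get $z_t=3F''+2\rho F'''$. Eliminating $u'$ and $u''$ from the terms without a factor $z$ gives

$$
z_t=2\rho F_bz''+A_1z'+A_0z+F_a\frac{3u-z}\rho-6F_{aa}u^2+2\rho F_{aaa}u^3, \tag{16}
$$

with locally bounded $A_0$ and $A_1$. We also have $u=\frac12\rho^{-3/2}\int_0^\rho\sqrt{\rho_1}\,z(\rho_1)\,d\rho_1$, so $3u\ge\min z$.

At a positive global minimum of $z$ with $\rho>0$, the last three terms of Eq. (16) are therefore non-negative, and $z_t\ge-Cz$. At a minimum at $\rho=0$ we have $u=z/3$ and $u'=z'/5\ge0$, so $z_t=3F''\ge-Cz^2$. Thus $z$ stays positive, and with it $u$ and $w_t$.

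By concavity, the last three terms of Eq. (13) have a non-positive sum, so $u\le u_0$. Since $w_t>0$, we obtain

$$
w\ge u_0\rho-\mu,\qquad a\le b\le a+2u_0\rho\le3a+2\mu . \tag{17}
$$

**The pole is not reached.** Along the curves $d\rho/dt=-F_a$ we have $dw/dt=F_bz\ge0$. Follow such a curve backwards from a point $(\rho_*,s_*)$ where $w=w_*$. On it $a\le s+w_*$, and at $t=0$ we have $u_0\rho-\mu\le w_*$. With Eq. (11) this gives

$$
\rho_*+\int_{s_*}^{s_0}\Big[\frac{Tg}{2(s+w_*)}+\frac\lambda{(s+w_*)^2}\Big]ds\le\frac{\mu+w_*}{u_0}. \tag{18}
$$

The integral diverges as $s_*+w_*\to0$, uniformly for $s_*$ in compact subsets of $(0,s_0)$. Near $s_0$ we have $a\ge s-\mu>0$. Together with Eq. (17), this shows $a\ge c(1+\rho)$ on compact $s$-intervals.

Furthermore $0\le v(\rho,s)\le v(0,s)$, and $v_t(0,s)\le4u_0F_a(a,a,s)$, so $v$ is bounded on such intervals. Whenever $w(0,s)\ge0$ this rate is at most $Cu_0s^{-1/2}$. Hence $w(0,s)$ is bounded above even as $s\to0$.

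**Continuation.** We have $|\nabla w|\le2u_0|\mathbf x|$. On the unit ball around $\mathbf x_0$, the function $v/(1+|\mathbf x_0|)$ therefore has a bounded gradient. It solves an equation whose structure constants do not depend on $\mathbf x_0$.

The Hölder estimate for its gradient makes $F_b$ and the last term of Eq. (15) uniformly Hölder continuous. Schauder estimates then bound all derivatives of $v$, so the solution extends to every $s>0$.

**Lower bound on $u$.** Let $\psi=1/y(a,s)$ be a trial function, and put $p=a\psi_a/\psi$. Where $u$ touches $\psi$ from above,

$$
u'=\psi_au,\qquad u''\ge\psi_{aa}u^2+\psi_au',\qquad z=\zeta u,\qquad\zeta=3+p\,\frac{b-a}a .
$$

At $\rho=0$ only $u'\ge\psi_au$ is available, but this suffices. Equations (12) and (13) give $(u-\psi)_t\ge u^2\mathcal N$, where

$$
\mathcal N=-(y_a+y_s)+F_{aa}+2F_{ab}\zeta+F_{bb}\zeta^2+F_b\Big[\frac{2p}a+(b-a)\frac{\psi_{aa}}\psi\Big]. \tag{19}
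$$

The inequality is reversed where $u$ touches $\psi$ from below.

Take for $y$ the right-hand side of Eq. (14). Then $0\le p\le2$, $a^2\psi_{aa}/\psi\ge-6$ and $3\le\zeta\le3b/a$. By Eq. (10), $\mathcal N\ge-(y_a+y_s)-26F_a/a$. With $\xi=s/a$,

$$
-(y_a+y_s)=Ks^{-3/2}\big(\tfrac12-\tfrac32\xi^2+2\xi^3\big)\ge\tfrac14Ks^{-3/2}(1+\xi^3).
$$

Equations (11) and (17) give

$$
F_a/a\le Cs^{-3/2}(s\xi+\xi^2+\xi^3)\le C's^{-3/2}(1+\xi^3).
$$

For large $K$ we thus have $\mathcal N>0$. Since $u>\psi$ initially and at infinity, a first contact is impossible.

**Removal of $\eta$ and uniqueness.** The bounds (14), (17) and (18), and the bound on $v$, are uniform in $\eta$. On compact sets the equation remains uniformly parabolic because $\lambda>0$. A subsequence therefore converges with all derivatives as $\eta\to0$.

The difference $d$ of two solutions of Eq. (9) obeys $d_t=\bar F_ad'+\bar F_b(d'+2\rho d'')$, with bounded positive coefficients, and $d=O(1+\rho^2)$. Comparison with $\pm\epsilon e^{Ct}(1+\rho)^3$ gives $d=0$. This completes the proof.

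We shall also need a lower bound on $1/u$ for $s\le s_2$:

$$
\frac1u\ge\frac1{u_0}+\int_s^{s_2}\frac{2\kappa\,\tilde s^{3/2}}{(\tilde s+w)^3}\,d\tilde s . \tag{20}
$$

To prove it, let $y$ be $\theta<1$ times the right-hand side. Then $u<\psi$ at $s_2$ and at infinity. The function $y$ is log-convex in $a$ and has $0\le p\le3$. Hence $\psi_{aa}/\psi\le p^2/a^2$ and $\zeta\ge pb/a$, and Eq. (19) with $g=0$ yields

$$
\mathcal N\le-\frac{2(1-\theta)\lambda}{a^3}+\frac\lambda{b^2}\Big[\frac{2p}a+\frac{(b-a)p^2}{a^2}-\frac{2p\zeta}a\Big]<0 .
$$

No contact occurs, and we let $\theta\to1$.

### D. Condensate density

Let $\rho(w,s)$ be the inverse of $w(\cdot,s)$, set equal to zero for $w\le w(0,s)$. The flowing condensate density is $\rho^0_s=\rho(0,s)$. Since $w_t\ge0$, it decreases to a limit $\rho^0$ as $s\to0$.

The functions $w(\cdot,s)$ increase with $t$, are locally bounded, and have slope at most $u_0$. They therefore converge locally uniformly to a non-decreasing function $w(\cdot,0)$. This limit is non-negative because $w>-s$. It vanishes for $\rho<\rho^0$ and is positive for $\rho>\rho^0$, so the limiting potential is convex and flat below $\rho^0$.

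**Rate of convergence.** Define

$$
G(w,s)=\max_{\rho\ge0}\,[w\rho-U(\rho,s)],\qquad H(w,s)=G(w,s)-G(0,s)=\int_0^w\rho(w_1,s)\,dw_1 .
$$

Then $G_s=F$, evaluated at the maximizer. For bounded $w\ge0$ we have $s\le a\le b\le C$ there, so $|G_s|\le C\sqrt s$. By Eq. (14),

$$
0\le\rho(h,s)-\rho^0_s\le h\,(u_0^{-1}+2Ks^{-1/2}),\qquad h\ge0 .
$$

It follows that

$$
\rho^0_s\le\frac{H(h,s)}h\le\frac{H(h,s/2)+Cs^{3/2}}h\le\rho^0_{s/2}+h\Big(\frac1{u_0}+\frac C{\sqrt s}\Big)+\frac{Cs^{3/2}}h .
$$

Choosing $h=s\sqrt{u_0}$ and summing over $s,s/2,s/4,\dots$ gives

$$
0\le\rho^0_s-\rho^0\le C\sqrt{s/u_0}. \tag{21}
$$

The constant depends only on $s_0$, $\ell$ and upper bounds for $T$ and $u_0$. In particular it is uniform through the transition. Setting $s=h$ in the bound on $\rho(h,s)$ also gives

$$
w(\rho,0)\le h\quad\Longrightarrow\quad\rho\le\rho^0+C\sqrt h,\qquad 0<h\le s_0 . \tag{22}
$$

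**Existence of both phases.** Use Eq. (21) at $s=s_0$, and Eq. (18) with $w_*=0$ and $s_*\to0$. In the latter, the terms containing $\ell$ form a total derivative. We find

$$
\frac\mu{u_0}-\frac C{\sqrt{u_0}}\le\rho^0(T)\le\Big[\frac\mu{u_0}-\frac{T\Lambda_0}{4\pi^2}\Big]_+ . \tag{23}
$$

There is thus no condensate at high temperature. There is one on any given bounded temperature range if $u_0$ is small enough.

**Temperature dependence.** Let $\tilde T=T+\tau$ with small $\tau>0$, and mark the corresponding solution by a tilde. For $\eta>0$, the difference $\tilde w-w$ solves a linear parabolic equation with bounded coefficients. By the temperature dependence of $F_a$ and $F_b$, its source lies between $0$ and $C\tau$ on compact $s$-intervals. Hence $\tilde w\ge w$ for all $s$, also in the limit $\eta\to0$, and $\tilde w-w\le C\tau$ at $s=s_2$. The first inequality shows that $\rho^0(T)$ is non-increasing.

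For $s<s_2$, $F$ is proportional to $T$. With $r=\tilde T/T$, the function $\hat a(\rho,s)=\tilde a(r\rho,s)$ therefore solves the flow at temperature $T$. At $s_2$ we have $\hat a\le a+C\tau(1+\rho)\le(1+C_1\tau)a$. Set $\theta=(1+2C_1\tau)^{-1}$ and

$$
\underline a=\theta\hat a-2(1-\theta)(s_2-s).
$$

Then $\underline a<a$ at $s_2$ and at large $\rho$. At a first contact we would have $\underline a=a$, $\underline b=b$, $\underline u=u$ and $0\le\underline z\le z$. Since $\hat a\ge a$ and $\hat b\ge b$ there,

$$
\underline a_t=-1-(1-\theta)+\frac{\lambda\underline u}{\hat a^2}+\frac{\lambda\underline z}{\hat b^2}<a_t ,
$$

which is impossible. Letting $s\to0$ gives

$$
w(\rho,0)\ge\theta\,\tilde w(r\rho,0)-C\tau . \tag{24}
$$

If $\rho^0(T)>0$, we put $\rho=\rho^0(T)$ and apply Eq. (22) at temperature $\tilde T$. The result, locally uniformly in $T>0$, is

$$
0\le\rho^0(T)-\rho^0(T+\tau)\le C\sqrt\tau . \tag{25}
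$$

*Whenever a condensate exists at some temperature, there is therefore a single $T_c$ such that $\rho^0>0$ exactly for $T<T_c$, and $\rho^0(T)\le C(T_c-T)^{1/2}$.* The transition is continuous, and $\beta\ge1/4$.

For $T<T_c$, integrating Eq. (20) over $w$ gives $\rho(h,s)\ge\rho^0+c\sqrt h$ for $s\le h\le s_2$, uniformly near $T_c$. Hence $w(\rho,0)\le C\rho^2$ for small $\rho$. Equation (24) carries this bound to $T_c$, and Eq. (22) supplies the reverse bound:

$$
c\rho^2\le w(\rho,0)\le C\rho^2\qquad\text{at }T=T_c,\ \rho\text{ small}. \tag{26}
$$

The field conjugate to $\phi$ is proportional to $\phi w$, so the critical isotherm has $\delta=5$.

## III. EFFECTIVE POTENTIAL IN THE CONDENSED PHASE

### A. Many-body couplings of all orders

Let $T<T_c$, $\phi_0=\sqrt{\rho^0}$ and $s\le s_2$. We use Morris's transformation from the Litim flow to the Polchinski flow [17]. The variable $X=\phi a/s$ increases with $\phi=\sqrt\rho$, since $X_\phi=b/s$. Let $\phi=\Phi(X,\sigma)$ be its inverse, with $\sigma=\ln(s_2/s)$. Then $1/a=\Phi/(sX)$ and $1/b=\Phi_X/s$. The equation $(\phi a)_t=-\phi+\frac12\partial_\phi F$ becomes

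$$
\Phi_\sigma=\varepsilon\Big(\Phi_{XX}+\frac{\Phi_X}X-\frac\Phi{X^2}\Big)+(\Phi-X)\Phi_X,\qquad\varepsilon=\frac{\kappa\sqrt s}2\propto e^{-\sigma/2}. \tag{27}
$$

Put $x=w/s$, so that $X=(1+x)\Phi$. For $x$ in a compact subset of $(-1,\infty)$, Eqs. (14) and (21) give $\rho(w,s)=\rho^0+O(\sqrt s)$ and $b\ge c\sqrt s$. On compact $X$-intervals in $(0,\infty)$ we therefore have $\Phi=\phi_0+O(\varepsilon)$, and $Q=\Phi_X/\varepsilon$ is bounded. It obeys

$$
Q_\sigma=\varepsilon Q_{XX}+\Big(\Phi-X+\frac\varepsilon X\Big)Q_X-\frac Q2+\frac{2\Phi}{X^3}+\varepsilon\Big(Q^2-\frac{2Q}{X^2}\Big). \tag{28}
$$

At $\varepsilon=0$ the stationary equation is $(X-\phi_0)\partial_XQ_*+Q_*/2=2\phi_0/X^3$. Its solution regular at $X=\phi_0$ is

$$
\phi_0^2\,Q_*\big(\phi_0(1+x)\big)=2\int_1^\infty\frac{\xi^{3/2}\,d\xi}{(\xi+x)^3}=\frac{dR}{dx},\qquad R(x)=3\sqrt x\arctan\sqrt x+\frac x{1+x}. \tag{29}
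$$

The function $R$ is analytic for $x>-1$. It is the profile known from the large-$N$ limit [6,8]. We now show that it governs the two-component flow as well, in the sense that

$$
D_j\equiv\partial_X^j(Q-Q_*)=O(\varepsilon^{1/2})\quad\text{on compact }X\text{-intervals, for all }j\ge0 . \tag{30}
$$

We proceed by induction on $j$. Differentiate Eq. (28) $j$ times and use the bounds on the lower derivatives. This gives

$$
\mathcal LD_j=O(\varepsilon),\qquad\mathcal L=\partial_\sigma-\varepsilon\partial_X^2-B\,\partial_X+\gamma,
$$

with $B=\phi_0-X+O(\varepsilon)$ and $\gamma=j+\frac12+O(\varepsilon)$. In the variables $X/\varepsilon$ and $\sigma/\varepsilon$, Eq. (27) is uniformly parabolic with bounded coefficients. Interior estimates thus give a crude bound $|D_j|\le C\varepsilon^{-M}$ for some $M$.

Choose a compact interval $J\subset(0,\infty)$ with $\phi_0$ in its interior, and a slightly larger interval $J_1$. With $d=\operatorname{dist}(X,J)$, consider on $J_1$ the barrier

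$$
\mathcal B=C_1\varepsilon^{1/2}+C_2\,\varepsilon^{-M}d^{M+3}.
$$

For large $\sigma$ we have $\gamma\ge1/3$, so $\mathcal L\varepsilon^{1/2}\ge\varepsilon^{1/2}/12$. Outside $J$ the drift term has a favorable sign, and $|B|\ge c$. Hence $\mathcal L(\varepsilon^{-M}d^{M+3})$ is non-negative for $d\ge C\varepsilon$, and is at least $-C\varepsilon^2$ otherwise.

Choose $C_2$ so that $\mathcal B\ge|D_j|$ at the ends of $J_1$. Then choose $C_1$ to dominate the source and the initial values. The maximum principle gives $|D_j|\le\mathcal B$, which is Eq. (30) on $J$.

We return to the original variables through $d\rho/dX=2\varepsilon\Phi Q$ and $1+x=X/\Phi$. This gives

$$
\rho(sx,s)=\rho^0_s+\kappa\sqrt s\,\big[R(x)+O(s^{1/4})\big], \tag{31}
$$

with all $x$-derivatives, on compact subsets of $(-1,\infty)$.

Since $dR/dx>0$, this relation can be inverted. As $4\kappa=T/3\pi^2$, we obtain Eq. (2), where $c_k$ is the $(k-1)$th derivative at zero of the inverse function of $r=R(x)/4$. The expansions

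$$
r=x-\frac{x^2}2+\frac{2x^3}5-\frac{5x^4}{14}+\dots,\qquad x=r+\frac{r^2}2+\frac{r^3}{10}-\frac{r^4}{56}+\dots
$$

give the values quoted in Sec. I.

### B. The potential at vanishing cutoff

For a function $h(w)$, let $\mathcal Rh=h(w)-h(0)-w\,\partial_wh(0)$. Then $\mathcal RG=H-w\rho^0_s$. Integrating $G_s=F$ at fixed small $w>0$ gives

$$
H(w,0)-w\rho^0=\mathcal RG(\cdot,s_2)+\kappa\int_0^{s_2}s^{3/2}\Big[\mathcal R\frac1a+\mathcal R\frac1b\Big]ds . \tag{32}
$$

The first term on the right is $O(w^2)$, because the solution at $s_2$ is smooth and $\rho^0_{s_2}>0$. The transverse contribution is

$$
\kappa\int_0^{s_2}\frac{w^2\,ds}{\sqrt s\,(s+w)}=\pi\kappa w^{3/2}+O(w^2).
$$

For the longitudinal contribution we use $1/b=\kappa Q/(2\sqrt s)$ and split the integral at $s=w$.

For $s\ge w$, Eq. (30) gives $|\mathcal R(1/b)|\le Cw^2s^{-5/2}$. This range contributes $O(w^2|\ln w|)$.

For $s\le w$, Eq. (14) gives $1/b\le1/(2\rho u)\le Cs^{-1/2}$ at all non-negative values of the first argument. Equation (30) bounds the derivative at zero by $Cs^{-3/2}$. This range contributes $O(w^2)$. Altogether,

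$$
H(w,0)=\rho^0w+\frac T{12\pi}\,w^{3/2}+O(w^2|\ln w|). \tag{33}
$$

The left-hand side of Eq. (1) equals $\max_{w\ge0}[w(\rho^0+\Delta)-H(w,0)]$. The maximum is attained at $w=O(\Delta^2)$. For the explicit terms of Eq. (33) it lies at $\sqrt w=8\pi\Delta/T$ and equals $64\pi^2\Delta^3/3T^2$. The remainder changes it by $O(\Delta^4|\ln\Delta|)$, which proves Eq. (1). Restoring the mass gives the coefficient $8\pi^2/(3m^3T^2)$.

The limits $\Lambda\to0$ and $\rho\to\rho^0$ do not commute. By Eq. (2), the cubic coupling at the flowing minimum tends to $9\pi^4/T^2$. The cubic term of Eq. (1) corresponds instead to a third derivative $128\pi^2/T^2$.

## IV. SUMMARY AND OUTLOOK

The partial differential equation whose solution was left open in Ref. [4] is ill-posed, with the explicit criteria (6) and (7). A sharp cutoff for the quantum modes, combined with a Litim regulator for the soft static modes, removes the obstruction. The resulting flow (9) has a unique global solution at every positive temperature and for any repulsion. Its condensate density converges at the uniform rate (21), is monotone in temperature, and vanishes continuously at $T_c$.

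Below $T_c$ we have determined the leading behavior of the potential and of every many-body coupling. The results depend neither on $u_0$ and $\mu$ nor on the interpolating function $\ell$. The two-body coupling vanishes like $\Lambda$, the three-body coupling saturates, and the four-body coupling diverges like $1/\Lambda$. These couplings are the Taylor coefficients of a fixed profile whose width in $\rho$ shrinks like $T\Lambda$. Large couplings are therefore compatible with a rapidly converging condensate density. The same mechanism plausibly explains the zero-temperature observations of Ref. [4], since the infrared theory there is a classical $O(2)$ model in one more dimension [7].

Three questions remain open. First, we have only bounded $\beta$. The known numerical fixed point of Eq. (9) for $s<s_2$ has $\nu\approx0.708$ [13], which suggests $\beta=\nu/2\approx0.354$, but we have not derived this value. Second, our approximation sets the superfluid density $\rho_s$ equal to $\rho^0$. Spin-wave theory [1] predicts an additional factor $(\rho_s/\rho^0)^3$ in Eq. (1), which would require a flowing stiffness. Third, at $T=0$ the couplings $Y$ and $V$ must flow, and we have not constructed a well-posed equation that includes them.
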